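\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DA}{\mathrm{DA}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title[Motivic decompositions for Lagrangian fibrations]{Motivic decompositions for hyper-K\"ahler varieties with a Lagrangian fibration}
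\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use translations along a Lagrangian fibration to lift transcendental elements of the Looijenga--Lunts--Verbitsky algebra to derivations of the Chow motive. For fibered hyper-K\"ahler varieties of any deformation type and of Picard number at least three, this reduces Beauville's multiplicative splitting and the Beauville--Voisin conjecture to finite-dimensionality and the Hodge conjecture. We obtain both statements unconditionally for all varieties of generalized Kummer type with an isotropic divisor class.
\end{abstract}

\maketitle

\section{Introduction}

Negu\c{t}, Oberdieck, and Yin \cite{NOY} showed that the N\'eron--Severi part of the reduced Looijenga--Lunts--Verbitsky (\cite{LL, V}, LLV for short) algebra acts by derivations on the Chow motive of the Hilbert scheme of a K3 surface, and that this motive has a multiplicative Chow--K\"unneth decomposition. They asked what happens for other hyper-K\"ahler varieties, where Nakajima operators are not available.

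We address this question for varieties with a Lagrangian fibration, with no assumption on the deformation type. The main point is to lift the \emph{transcendental} part of the LLV algebra. Once the motive is finite-dimensional and satisfies the Hodge conjecture, these lifts force the cup product to be graded.

\subsection{Abelian varieties}
Let $X$ be smooth and projective. A Chow--K\"unneth decomposition $\Fh(X) = \bigoplus_i \Fh^i(X)$ is called \emph{multiplicative} \cite{SV} if the cup product restricts to maps:
\[ \Fh^i(X) \otimes \Fh^j(X) \to \Fh^{i+j}(X). \]
The groups $A^p(X)_s = A^p(\Fh^{2p-s}(X))$ then form a bigrading of the Chow ring.

An abelian variety has such a decomposition \cite{DM}. O'Sullivan \cite{OS2} proved more: its ring of cycles modulo numerical equivalence lifts to a subring of $A^*(X)_0$. Beauville \cite{Be}, Voisin \cite{Voi}, Shen--Vial \cite{SV}, and Fu--Vial \cite{FV} conjectured analogous statements for hyper-K\"ahler varieties.

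For a general variety, such statements do not follow from the usual conjectures on cycles. A very general curve of genus $3$ has a finite-dimensional motive in the sense of Kimura \cite{Ki}, and its powers satisfy the Hodge conjecture. It nevertheless has no multiplicative Chow--K\"unneth decomposition, because of the Ceresa cycle; see \cite{FLV}.

\subsection{Derivations}
Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. Its Beauville--Bogomolov form gives an orthogonal decomposition:
\[ H^2(X) = A^1(X) \oplus T(X). \]
The reduced LLV algebra is $\so(H^2(X)) = \wedge^2 H^2(X)$, where:
\[ (a \wedge b)(z) = (a,z)b - (b,z)a. \]
We write $\rho$ for its action on $H^*(X)$.

An element $a \wedge x$ with $x \in T(X)$ is not a Hodge class, so it can only be lifted as part of a family indexed by a motive. For a smooth projective surface $Y$, let $\Ft(Y)$ be its transcendental motive \cite{KMP}, twisted so as to have weight $0$. We write $\{k\}$ for the Tate twist of Chow motives, so that $A^k(X) = \Hom(\one, \Fh(X)\{k\})$.

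\begin{thm} \label{thm:der}
Let $\pi : X \to \BP^n$ be a Lagrangian fibration of a projective hyper-K\"ahler variety, and let $\ell = \pi^* c_1(\CO(1))$. For every smooth projective surface $Y$ and every morphism $\iota : \Ft(Y) \to \Fh(X)\{1\}$, there is a morphism of Chow motives:
\[ D : \Ft(Y) \otimes \Fh(X) \to \Fh(X) \]
with the following properties.
\begin{enumerate}
\item It is a derivation, \emph{i.e.}, we have the identity of correspondences:
\[ D_y(z \cdot z') = D_y(z) \cdot z' + z \cdot D_y(z'). \]
\item It annihilates the Chern classes of $X$.
\item On cohomology, $D_y = \rho(\ell \wedge \iota(y))$ for all $y \in H^*(\Ft(Y))$.
\end{enumerate}
\end{thm}

\subsection{Multiplicativity}
Call $\ell \in A^1(X)$ a \emph{Lagrangian class} if there are a projective hyper-K\"ahler variety $X'$, a Lagrangian fibration $\pi : X' \to \BP^n$, and a parallel transport Hodge isometry $H^2(X) \to H^2(X')$ which takes $\ell$ to a nonzero multiple of $\pi^* c_1(\CO(1))$. The hyper-K\"ahler SYZ conjecture predicts that all nonzero isotropic classes are Lagrangian. Isotropic classes exist as soon as the Picard number is at least $5$.

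\begin{thm} \label{thm:main}
Let $X$ be a projective hyper-K\"ahler variety with two non-proportional Lagrangian classes. Assume that $\Fh(X)$ is finite-dimensional and that the Hodge conjecture holds for all powers of $X$.
\begin{enumerate}
\item There is a multiplicative Chow--K\"unneth decomposition of $\Fh(X)$.
\item The divisor classes and the Chern classes of $X$ lie in $A^*(X)_0$.
\item For every $m$, the cycle class map is injective on the subring of $A^*(X^m)$ generated by divisor classes, the Chern classes of the factors, and the diagonals.
\end{enumerate}
\end{thm}

Two such classes exist if $X$ has a Lagrangian fibration over $\BP^n$ and Picard number at least $3$. They also exist if $X$ is of a known deformation type and has a nonzero isotropic divisor class; see Lemma \ref{lem:two}. The case $m=1$ of (iii) is the Beauville--Voisin conjecture.

The idea of the proof is as follows. By a theorem of O'Sullivan, the algebra $\Fh(X)$ is a deformation of the algebra $H^*(X)$ over a base built from Chow groups. Each obstruction to trivializing this deformation is killed by the derivations of $H^*(X)$ which lift to $\Fh(X)$. By Theorem \ref{thm:der}, these generate a Lie algebra containing the Weil operator. The obstruction therefore has coefficients in the Chow groups of a point, and so it vanishes.

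\subsection{Generalized Kummer type}
For one of the two known infinite series of deformation types, we verify the hypotheses of Theorem \ref{thm:main}.

\begin{thm} \label{thm:kum}
Let $X$ be a projective hyper-K\"ahler variety of generalized Kummer type, of any dimension, with a nonzero isotropic divisor class. Then conclusions \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem \ref{thm:main} hold for $X$.
\end{thm}

These results fall short of the full conjectures in two respects. We say nothing when $A^1(X)$ is anisotropic, and in particular nothing in Picard number one. We also check the two motivic hypotheses of Theorem \ref{thm:main} only for generalized Kummer type.

\subsection{Previous work}
Multiplicative Chow--K\"unneth decompositions were constructed for Hilbert schemes of K3 surfaces in \cite{Vial, NOY}. For the generalized Kummer variety of an abelian surface, the conclusions of Theorem \ref{thm:kum} are due to Fu \cite{Fu}, Fu--Tian--Vial \cite{FTV}, and Fu--Vial \cite{FV}. Rie{\ss} \cite{R2} used Lagrangian fibrations to prove injectivity on the subring generated by divisors, and we follow her in moving between isotropic classes by monodromy. Floccari and Fu \cite{FF} recently proved this injectivity for all sixfolds of generalized Kummer type.

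The action of the homology of a group scheme on the cohomology of an integrable system is central to Ng\^o's work \cite{Ngo}. We make it motivic by means of the theorem of Ancona--Huber--Pepin Lehalleur \cite{AHP}. In Section \ref{sec:twist} we compare a fibration with a standard model by a Tate--Shafarevich twist, an idea due to Markman \cite{Mar}; see also \cite{AR}.

\subsection{Conventions}
We work over $\BC$. Chow groups, motives, and cohomology have $\BQ$-coefficients. Motives are cohomological, so $\Fh(X)$ is a commutative algebra. As in \cite{NOY}, an identity between operators indexed by $y$ stands for the corresponding identity between morphisms of motives.

\section{Lagrangian fibrations}

\subsection{}
We use the following facts from \cite{LL, V}; see also \cite[Section 2]{GKLR}. The LLV algebra is generated by the $\mathfrak{sl}_2$-triples of the classes in $H^2(X)$. The operators $\rho(\xi)$ are derivations, and $\rho$ is a morphism of Hodge structures. The Weil operator, which acts on $H^{p,q}(X)$ by $p-q$, lies in $\rho(\so(T(X)))_{\BC}$.

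\begin{lem} \label{lem:llv}
Let $V$ be a polarizable Hodge structure of weight $0$ with no nonzero Hodge class. Let $y \mapsto d_y$ be a morphism of Hodge structures from $V$ to the space of degree-preserving derivations of $H^*(X)$. Then $\xi_y = d_y|_{H^2(X)}$ lies in $\so(H^2(X))$, and $d_y = \rho(\xi_y)$.
\end{lem}

\begin{proof}
Every morphism from $V$ to a Hodge structure of type $(0,0)$ is zero. Thus $d_y$ vanishes on $H^{4n}(X)$, and the Fujiki relation shows that $\xi_y$ is skew. The derivation $d_y - \rho(\xi_y)$ vanishes on $H^2(X)$. It commutes with the Lefschetz operators and the grading, hence with the whole LLV algebra, hence with the Weil operator. So it has type $(0,0)$, and it is zero.
\end{proof}

\subsection{}
We will need to transport algebra structures along monodromy.

\begin{thm}[{\cite{R1}, \cite[Section 5]{R2}}] \label{thm:riess}
A parallel transport Hodge isometry $H^2(X) \to H^2(X')$ between projective hyper-K\"ahler varieties is induced by an isomorphism of algebras $\Fh(X) \cong \Fh(X')$ which preserves Chern classes.
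\end{thm}

The correspondence here is a specialization of graphs of isomorphisms, which is why it respects small diagonals and Chern classes.

\begin{lem} \label{lem:two}
The variety $X$ has two non-proportional Lagrangian classes in each of the following cases:
\begin{enumerate}
\item[(a)] it has one Lagrangian class, and its Picard number is at least $3$;
\item[(b)] it is of a known deformation type and has a nonzero isotropic divisor class.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $A^1(X)$ contains isotropic classes $\ell, \ell'$ with $(\ell, \ell') \neq 0$, and in case (a) we take $\ell$ to be Lagrangian.

(a) Choose $0 \neq u \in A^1(X)$ orthogonal to $\ell$ and $\ell'$. The monodromy group has finite index in $O(H^2(X,\mathbb{Z}))$ by \cite{V2}. It therefore contains a positive power of the unipotent Hodge isometry $\exp(\ell' \wedge u)$, and this power moves the line $\BQ \ell$.

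(b) All nonzero isotropic classes are Lagrangian. Indeed, up to sign and Hodge monodromy they lie in the closure of the birational K\"ahler cone \cite[Section 5]{R2}, and they then define rational Lagrangian fibrations over $\BP^n$ by \cite{M4, MR, MO}.
\end{proof}

\subsection{}
Fix a Lagrangian fibration $\pi : X \to B = \BP^n$, a symplectic form $\sigma$, and a very ample line bundle $L$. Let $B^\circ$ be the locus of smooth fibers, and write $U^\circ = U \times_B B^\circ$ for any $B$-scheme $U$. We recall three results of Matsushita \cite{M1, M2, M3}:
\begin{itemize}
\item all components of all fibers are Lagrangian, and in particular $\pi$ is flat;
\item $R^i\pi_*\CO_X \cong \Omega^i_B$ for all $i$;
\item the kernel of the restriction from $H^2(X)$ to a smooth fiber is $\ell^\perp$.
\end{itemize}

Let $E \to B$ be the cotangent bundle. Through $\sigma$, its local sections define commuting vertical vector fields on $X$. Their flows give a holomorphic homomorphism over $B$:
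\[ \exp : E \to \Aut(X/B). \]
Contracting these vector fields with $c_1(L)$ gives a map $\kappa : \Omega^1_B \to R^1\pi_*\CO_X$. It is an isomorphism over $B^\circ$, and its source and target have the same determinant. Hence $\kappa$ is an isomorphism.

Let $\Exp : R^1\pi_*\CO_X \to R^1\pi_*\CO_X^*$ be the exponential map. After rescaling $\kappa$, we have for every local holomorphic section $e$ of $E$:
\begin{equation} \label{eqn:kappa}
\exp(e)^*L \otimes L^{-1} = \Exp(\kappa(e)).
\end{equation}
Indeed, the family $\exp(se)^*L \otimes L^{-1}$ for $s \in \BC$ lifts to a holomorphic family of sections of $R^1\pi_*\CO_X$ which vanishes at $s=0$. This lift equals $s\kappa(e)$ on the smooth fibers, hence everywhere.

Versions of the following statement appear in \cite{AF, AR, Kim}. We give a proof, since we make no assumption on the singular fibers.

\begin{prop} \label{prop:P}
There is a smooth separated commutative group scheme $P \to B$ of finite type, with connected fibers, which acts on $X$ over $B$. The map $\exp$ factors through a surjective local isomorphism $E \to P$, and $X^\circ$ is a torsor under the abelian scheme $P^\circ$.
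\end{prop}

\begin{proof}
Let $P^\circ = \Aut^0(X^\circ/B^\circ)$, and let $\overline{P}$ be the normalization of its closure in the scheme $\Aut(X/B)$. This is a quasi-projective variety of dimension $2n$. By normality, the map $\exp$ and the translation action of $E$ both lift to $\overline{P}$.

The sheaves $R^i\pi_*\CO_X$ are locally free, so they commute with base change. The fiber of $\kappa$ at $b$ is thus a composition:
\[ E_b \to \operatorname{Lie} \Aut(X_b) \to H^1(X_b, \CO_{X_b}) \]
and the first arrow is injective. It follows that $E \to \overline{P}$ is an immersion, and that all $E$-orbits in $\overline{P}$ have dimension $n$. An immersion of a manifold into a normal space of the same dimension is a local isomorphism. Hence $\exp(E)$ lies in the smooth locus of $\overline{P} \to B$.

In the fibers of this smooth locus the $E$-orbits are open, so they are the connected components. Thus $P = \exp(E)$ is the union of the components which meet the zero section, and it is Zariski open by \cite[15.6.5]{EGA}. Since $P \times_B P$ is smooth and irreducible, the group law of $\Aut(X/B)$ lifts to a morphism $P \times_B P \to \overline{P}$. It lands in $P$ because $\exp$ is a homomorphism. The inverse is treated in the same way.
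\end{proof}

\subsection{}
Consider the following \'etale sheaf on the category of smooth $B$-schemes:
\[ \CN(U) = P(U^\circ). \]
A rational section of an abelian scheme over a smooth variety is regular, so $\CN(U)$ is the group of all rational sections of $P$ over $U$. The sheaf represented by $P$ is a subsheaf of $\CN$. The next result is all that we need to know about the singular fibers.

\begin{prop} \label{prop:neron}
The sheaf $\Phi = \CN/P$ is the pull-back of a sheaf on the small \'etale site of $B$.
\end{prop}

\begin{proof}
Let $U \to B$ be smooth, and let $u \in U$ be a closed point over $b$. It suffices to show that pull-back gives an isomorphism between the stalks of $\Phi$ at $(B,b)$ and at $(U,u)$. After an \'etale base change, choose a section $\epsilon : B \to U$ through $u$. Restriction along $\epsilon$ is a left inverse to pull-back. We must therefore show that a section $s \in P(U^\circ)$ with $s \circ \epsilon = 0$ is regular at $u$.

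Since $X_U$ is smooth, the line bundle $s^*L \otimes L^{-1}$ extends from $X_{U^\circ}$ to a line bundle $M$ on $X_U$. Twisting by the inverse of the pull-back of $\epsilon^*M$, we may assume that $\epsilon^*M$ is trivial. Choose a neighborhood of $u$ which is a product of polydiscs $\Delta \times \Delta'$, with $\Delta \subset B$ and $\epsilon(\Delta) = \Delta \times \{0\}$. Over it we have $c_1(M) = 0$ integrally. Hence:
\[ M = \Exp(\kappa(e)) \]
for a holomorphic $B$-map $e : \Delta \times \Delta' \to E$, which we may take to vanish on $\Delta \times \{0\}$.

As $\Delta'$ is simply connected, $s$ has a unique lift $\widetilde{s} : \Delta^\circ \times \Delta' \to E$ which vanishes on $\Delta^\circ \times \{0\}$. By \eqref{eqn:kappa}, the difference $\widetilde{s} - e$ takes values in a lattice on each slice $\{b'\} \times \Delta'$, so it is zero. Thus $\exp(e)$ is a holomorphic extension of the rational map $s$, which is therefore regular at $u$.
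\end{proof}

\section{Motivic derivations}

\subsection{}
For a variety $S$, let $\DA(S)$ be the category of rational motives over $S$, with its six operations and its Betti realization \cite{Ay1, Ay2, CD}. We set $\{k\} = (k)[2k]$. Chow motives form a full subcategory of $\DA(\BC)$. An \'etale sheaf of abelian groups $F$ on smooth $S$-schemes defines an object:
\[ [F] = \Sigma^\infty(F \otimes \BQ) \in \DA(S) \]
and short exact sequences of sheaves give exact triangles. For $p : U \to S$ smooth, the object $M(U) = p_\sharp \one$ is a coalgebra by means of the diagonal.

\begin{thm}[\cite{AHP}] \label{thm:ahp}
Let $P \to S$ be a smooth commutative group scheme of finite type with connected fibers. There is an isomorphism of Hopf algebras:
\[ M(P) \cong \bigoplus_{k \geq 0} \operatorname{Sym}^k [P] \]
which is natural in $P$ and $S$, and whose component of degree $1$ is the tautological map $M(P) \to [P]$.
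\end{thm}

In particular, we obtain a morphism $[P] \to M(P)$ which is primitive for the comultiplication and is killed by the counit. Moreover, multiplication by a nonzero integer on $P$ induces an automorphism of $M(P)$.

\subsection{}
Let $\beta : B \to \operatorname{Spec} \BC$ be the structure map. We abbreviate:
\[ \Ft = \Ft(Y), \qquad \Ft_B = \beta^*\Ft, \qquad \CA = \pi_*\one. \]
Thus $\CA$ is an algebra in $\DA(B)$ with $\beta_*\CA = \Fh(X)$.

\begin{lem} \label{lem:vanish}
Every morphism $\Ft_B \to [\CN]$ lifts uniquely to $[P]$.
\end{lem}

\begin{proof}
We first show that for every smooth projective variety $W$ and every integer $j$:
\begin{equation} \label{eqn:vanish}
\Hom(\Ft, \Fh(W)[j]) = 0.
\end{equation}
This group is the image of the transcendental projector of $Y$ on the motivic cohomology group $H^{2+j}(Y \times W, \BQ(1))$. The latter is zero unless $j = -1$ or $j = 0$. For $j=-1$ it consists of constants, which the projector kills. For $j=0$ it is $A^1(Y \times W)$. The projector kills $H^1(Y \times W)$ and the Hodge classes in $H^2(Y \times W)$, so it kills both $\operatorname{Pic}^0(Y \times W)_\BQ$ and the N\'eron--Severi group. It is therefore a nilpotent idempotent, and \eqref{eqn:vanish} follows.

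Let $v : V \to B$ be an \'etale map with $V$ affine. By resolution of singularities, the object $\beta_* M(V) = (\beta v)_! \one$ lies in the triangulated category generated by the motives $\Fh(W)$. Hence $\Hom(\Ft_B, M(V)[j]) = 0$ for all $j$. By Proposition \ref{prop:neron}, the object $[\Phi]$ lies in the localizing subcategory generated by these $M(V)$. Since $\Ft_B$ is compact, we get $\Hom(\Ft_B, [\Phi][j]) = 0$ for all $j$. The lemma now follows from the triangle $[P] \to [\CN] \to [\Phi]$.
\end{proof}

\subsection{}
We next construct a relative Albanese map with values in $\CN$.

\begin{lem} \label{lem:alb}
There is a morphism $\mathrm{alb} : \CA\{n\} \to [\CN]$ whose realization at a general point $b \in B$ induces a nonzero multiple of the isomorphism:
\[ H^{2n-1}(X_b) \cong H_1(X_b) = H_1(P_b). \]
\end{lem}

\begin{proof}
Choose $n$ general pencils $\{H^{(i)}_u\}_{u \in \BP^1}$ in $|L^{\otimes d}|$, where $d > 2n$, and set:
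\[ \widetilde{X} = \big\{ (x, u_1, ..., u_n) \,|\, x \in H^{(i)}_{u_i} \text{ for all } i \big\}, \qquad Z = B \times (\BP^1)^n. \]
By Bertini, $\widetilde{X}$ is smooth and birational to $X$. We claim that the natural map $f : \widetilde{X} \to Z$ is finite. Containing a given subvariety of positive dimension imposes at least $d+1$ conditions on a member of $|L^{\otimes d}|$. If we add the pencils one at a time, the fibers obtained so far are parametrized by a variety of dimension less than $2n$. The members which contain a positive-dimensional component of some fiber thus have codimension at least $2$, and a general pencil avoids them. So each pencil lowers the dimension of all fibers by one, which proves the claim.

Let $z : Z \to B$ be the projection. It is smooth and proper of relative dimension $n$, so pull-back to $\widetilde{X}$ gives a morphism:
\begin{equation} \label{eqn:pull}
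\CA\{n\} \to z_* f_* \one \{n\} = z_\sharp f_* \one.
\end{equation}
Let $f_*\BQ$ be the direct image on the small \'etale site of $Z$, which we pull back to smooth $Z$-schemes. The natural map $[f_*\BQ] \to f_*\one$ is an isomorphism. Indeed, both sides commute with base change, so by localization this may be checked on strata over which the reduction of $f$ is finite \'etale, where it is clear.

The generic fiber of $\pi$ has a closed point, of degree $m$ say. Summing the differences with its conjugates gives a morphism $a : X^\circ \to P^\circ$ such that $a(gx) = mg + a(x)$. Let $U \to Z$ be \'etale and connected, and let $V$ be a connected component of $\widetilde{X} \times_Z U$. The sum of the values of $a$ on the geometric generic fiber of $V \to U$ is a rational section of $P$ over $U$, \emph{i.e.}, an element of $\CN(U)$. This construction is compatible with \'etale base change, so it defines a map of sheaves $f_*\BQ \to z^*\CN \otimes \BQ$. By adjunction we obtain:
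\begin{equation} \label{eqn:trace}
z_\sharp f_*\one \to [\CN]
\end{equation}
and we let $\mathrm{alb}$ be the composition of \eqref{eqn:pull} and \eqref{eqn:trace}.

Over $B^\circ$ we have $\CN = P$. Let $\widetilde{X}' \subset \widetilde{X}^\circ$ be the preimage of the open set over which $f$ is \'etale. The restriction of \eqref{eqn:trace} to $M(\widetilde{X}')$ is the map induced by $a$. For general $b$, the map $H_1(\widetilde{X}'_b) \to H_1(\widetilde{X}_b) = H_1(X_b)$ is surjective. Hence $\mathrm{alb}$ induces $a_* = m$ on $H_1(X_b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:der}}
Consider the composition:
\[ \Ft_B \xrightarrow{\ \iota\ } \CA\{1\} \xrightarrow{\ c_1(L)^{n-1}\ } \CA\{n\} \xrightarrow{\ \mathrm{alb}\ } [\CN] \]
whose first arrow is adjoint to $\iota$. By Lemma \ref{lem:vanish}, it lifts to a morphism $\alpha : \Ft_B \to [P]$.

Let $p : P \to B$ be the projection. The automorphism $(g,x) \mapsto (g,gx)$ of $P \times_B X$ induces an automorphism of the algebra $p^*\CA$. Composing it with the counit of the adjunction gives an action:
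\begin{equation} \label{eqn:act}
M(P) \otimes \CA = p_\sharp p^* \CA \to \CA.
\end{equation}
The multiplication $\CA \otimes \CA \to \CA$ is equivariant, where $M(P)$ acts on $\CA \otimes \CA$ through its comultiplication. We define $D$ by applying $\beta_*$ to:
\[ \Ft_B \otimes \CA \xrightarrow{\ \alpha\ } [P] \otimes \CA \to M(P) \otimes \CA \to \CA. \]
Since $[P] \to M(P)$ is primitive, $D$ satisfies the Leibniz rule. This proves (i).

The tangent bundle of $P \times_B X$ has class $T_X + T_{P/B}$ in $K$-theory. This class and its summand $T_{P/B}$ are both invariant under $(g,x) \mapsto (g,gx)$. So the Chern classes of $X$ have the same pull-back under the action and under the projection. Thus $M(P)$ acts on them through its counit, which kills $[P]$. This proves (ii).

For (iii), let $x = \iota(y)$. It lies in $T(X)$, because $H^*(\Ft)$ has no Hodge classes. We compute with the Leray filtration on $H^*(X^\circ)$, after shrinking $B^\circ$ if necessary. A class $w \in \ell^\perp$ vanishes on the smooth fibers, and so has an image:
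\[ \overline{w} \in H^1(B^\circ, R^1\pi_*\BQ). \]

\begin{claim} \label{claim:leray}
If $\overline{w} = 0$, then $w \in A^1(X)$.
\end{claim}

\begin{proof}
The restriction of $w$ to $X^\circ$ comes from $H^2(B^\circ)$. By strictness of weights it comes from $W_2H^2(B^\circ)$, which is the image of $H^2(B)$. The claim follows, since the kernel of $H^2(X) \to H^2(X^\circ)$ is spanned by divisors.
\end{proof}

Over $B^\circ$, the realization of $[P]$ is $\mathcal{H}[1]$, where $\mathcal{H}$ is the local system of the groups $H_1(P_b)$. By Lemma \ref{lem:alb}, the class $\alpha(y) \in H^1(B^\circ, \mathcal{H})$ is a fixed nonzero multiple of the Poincar\'e dual of $c_1(L)^{n-1}\overline{x}$. On cohomology sheaves, \eqref{eqn:act} induces the contraction $\mathcal{H} \otimes R^k\pi_*\BQ \to R^{k-1}\pi_*\BQ$. Hence $D_y$ raises the Leray filtration by one, and on the graded pieces it is contraction with $\alpha(y)$.

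A class $w \in H^2(X)$ restricts to $\frac{(w,\ell)}{(L,\ell)} c_1(L)$ on a smooth fiber. On a polarized abelian variety, the contraction of $c_1(L)$ with the dual of $c_1(L)^{n-1}\eta$ is a fixed nonzero multiple of $\eta$, for every $\eta \in H^1$. There is therefore a constant $c \in \BQ^*$ such that:
\[ \overline{D_y(w)} = c\,(w,\ell)\,\overline{x}. \]
By Lemma \ref{lem:llv}, we have $D_y = \rho(\xi_y)$ with $\xi_y \in \so(H^2(X))$. By Claim \ref{claim:leray}, the skew operator $\xi_y - c\,\ell \wedge x$ has image in $A^1(X)$, so it belongs to $\wedge^2 A^1(X)$. Its dependence on $y$ is a morphism of Hodge structures, which must then be zero. Replacing $D$ by $D/c$ completes the proof. \qed

\section{Multiplicativity}

\subsection{}
Let $X$ be as in Theorem \ref{thm:main}, and write $H = H^*(X)$ and $T = T(X)$. Let $\CC$ be the pseudo-abelian rigid tensor category of Chow motives generated by $\Fh(X)$ and $\one\{1\}$. Let $G$ be the Mumford--Tate group of $H \oplus \BQ(1)$. It is reductive. We give $\Rep(G)$ the commutativity constraint with signs determined by the parity of the weight; commutativity of algebras is understood in this sense.

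By the Hodge conjecture, the realization $\CC \to \Rep(G)$ is full. Its kernel is the ideal of numerically trivial morphisms, as $\Rep(G)$ is semisimple. Finite-dimensionality has the following two consequences.

\begin{thm}[\cite{Ki, AK, OS1}] \label{thm:os}
Every numerically trivial endomorphism in $\CC$ is nilpotent. The realization functor has a symmetric tensor section $s : \Rep(G) \to \CC$.
\end{thm}

By nilpotence, every object of $\CC$ is isomorphic to the image under $s$ of its realization, by an isomorphism which is the identity on cohomology.

We reformulate this as in \cite{OS1}. Since $\Rep(G)$ is semisimple, there is a representation $R$ of $G$, possibly of infinite dimension, with:
\[ \Hom_\CC(\one, sV) = (V \otimes R)^G. \]
The tensor product of morphisms makes $R$ a commutative algebra. By duality we have:
\[ \Hom_\CC(sV, sW) = (\Hom(V,W) \otimes R)^G \]
so that $\CC$ is the tensor category of $G$-equivariant free $R$-modules $V \otimes R$. The realization is reduction modulo the kernel $\Fn$ of an augmentation $R \to \BQ$. The Chow groups of a point give the basic vanishing:
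\begin{equation} \label{eqn:tate}
(\BQ(k) \otimes \Fn)^G = \ker\big(A^k(\mathrm{pt}) \to H^{2k}(\mathrm{pt})\big) = 0 \quad \text{for all } k \in \mathbb{Z}.
\end{equation}

\subsection{}
Identify $\Fh(X)$ with $H \otimes R$. The cup product and the Chern classes together form a tensor:
\[ \tau \in (\mathbf{T} \otimes R)^G, \qquad \text{where } \mathbf{T} = \Hom(H \otimes H, H) \oplus \bigoplus_{i=1}^{2n} H(i). \]
Its reduction $\tau_0 \in \mathbf{T}$ consists of the cup product and the Chern classes in cohomology. The Lie algebra $\End(H)$ acts on $\mathbf{T}$. An operator annihilates $\tau$ if and only if it is a derivation which kills the Chern classes.

Let $\ell, \ell'$ be non-proportional Lagrangian classes. By the Hodge index theorem, $(\ell, \ell') \neq 0$.

\begin{lem} \label{lem:lift}
For every $\xi \in \ell \wedge T + \ell' \wedge T$, there is an even element $D_\xi \in \End(H) \otimes R$ such that:
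\[ D_\xi \equiv \rho(\xi) \pmod{\Fn}, \qquad D_\xi \cdot \tau = 0. \]
\end{lem}

\begin{proof}
Let $Y \subset X$ be a smooth surface cut out by hyperplanes. By the Hodge conjecture, the inverse of the Lefschetz isomorphism $H^2(X) \to H^{4n-2}(X)$ is algebraic. Composing it with the Gysin map of $Y$ gives a morphism $\iota : \Ft(Y) \to \Fh(X)\{1\}$. Restriction to $Y$ gives a morphism $r : s(T(1)) \to \Ft(Y)$, and $\iota \circ r$ realizes the inclusion $T \subset H^2(X)$.

By Theorem \ref{thm:riess}, we may apply Theorem \ref{thm:der} to each of the classes $\ell$ and $\ell'$. Composing with $r$ gives two morphisms $s(T(1)) \otimes \Fh(X) \to \Fh(X)$ in $\CC$. We view them as maps of $R$-modules and evaluate them on the elements of $T$.
\end{proof}

\begin{prop} \label{prop:rigid}
There is a $G$-equivariant automorphism of the $R$-module $H \otimes R$ which is congruent to the identity modulo $\Fn$ and takes $\tau$ to $\tau_0$.
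\end{prop}

\begin{proof}
Replace $R$ by a finitely generated $G$-subalgebra which contains the coefficients of $\tau$, and those of $D_\xi$ for $\xi$ in a basis. The vanishing \eqref{eqn:tate} and the nilpotence in Theorem \ref{thm:os} persist.

\begin{claim} \label{claim:step}
If $\tau \equiv \tau_0$ modulo $\Fn^k$ with $k \geq 1$, then an automorphism as in the proposition makes $\tau \equiv \tau_0$ modulo $\Fn^{k+1}$.
\end{claim}

\begin{proof}
Consider the representation $Q = \mathbf{T}/(\End(H) \cdot \tau_0)$ of $G$. Any operator which annihilates $\tau_0$ acts on $Q$. Write $\tau = \tau_0 + \tau'$, and let:
\[ o \in (Q \otimes \Fn^k/\Fn^{k+1})^G \]
be the class of $\tau'$. Lemma \ref{lem:lift} gives:
\[ 0 = D_\xi \cdot \tau \equiv D_\xi \cdot \tau_0 + \rho(\xi) \cdot \tau' \pmod{\Fn^{k+1}}. \]
The term $D_\xi \cdot \tau_0$ maps to zero in $Q \otimes R$. Hence $o$ is annihilated by $\rho(\xi)$, acting on the factor $Q$ alone.

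For orthogonal $x, x' \in T$, the bracket $[\ell \wedge x, \ell' \wedge x']$ equals $\pm(\ell,\ell')\, x \wedge x'$. So $o$ is annihilated by all of $\so(T)$, and it lies in:
\[ (Q^{\so(T)} \otimes \Fn^k/\Fn^{k+1})^G. \]
The Weil operator vanishes on the Hodge structure $Q^{\so(T)}$, which is therefore a sum of Tate structures. By \eqref{eqn:tate} and the reductivity of $G$, we conclude that $o = 0$.

By reductivity again, there is $a \in (\End(H) \otimes \Fn^k)^G$ with $\tau' \equiv a \cdot \tau_0$ modulo $\Fn^{k+1}$. It is nilpotent, so $1-a$ is an automorphism. As $2k \geq k+1$, it has the required effect.
\end{proof}

Conjugating the $D_\xi$ by $1-a$ preserves their two properties, so Claim \ref{claim:step} may be iterated. It remains to show that $(\mathbf{T} \otimes \Fn^k)^G = 0$ for large $k$.

The algebra $R$ is finite over a finitely generated even $G$-subalgebra, and $R^G = \BQ$. By Hilbert's finiteness theorem, $(\mathbf{T} \otimes R)^G$ is finite-dimensional. The subspaces $(\mathbf{T} \otimes \Fn^k)^G$ therefore stabilize to $(\mathbf{T} \otimes J)^G$, where $J = \bigcap_k \Fn^k$. The Artin--Rees lemma gives $J = \Fn J$. Choose an equivariant surjection $\varphi : W \otimes R \to J$ with $W$ finite-dimensional. Its restriction to $W \otimes \Fn$ is still surjective, so there is $b \in (\End(W) \otimes \Fn)^G$ with $\varphi \circ b = \varphi$. Since $b$ is nilpotent, $J = 0$.
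\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:rigid} gives an isomorphism of algebras:
\[ \Fh(X) \cong s(H) \]
under which each Chern class is the image under $s$ of its cohomology class. The summands $\Fh^i(X) = s(H^i(X))$ form a multiplicative Chow--K\"unneth decomposition. This proves (i).

For every $m$, applying $s$ to the Hodge classes of $H^{\otimes m}$ gives a subring:
\[ S^*(X^m) \subset A^*(X^m)_0 \]
on which the cycle class map is injective. These subrings are stable under pull-back by the projections, and $S^*(X)$ contains the Chern classes. They contain all divisor classes, because $A^1(X^m)$ injects into cohomology. This proves (ii).

Finally, the space $\Hom(\Fh(X), \one\{-2n\}) = A^0(X)$ is one-dimensional, so the degree map is in the image of $s$. The same is then true of the intersection pairing on $\Fh(X)$, and of the dual copairing, which is the class of the diagonal. Hence $S^*(X^m)$ contains all diagonals. This proves (iii). \qed

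\section{Generalized Kummer type} \label{sec:twist}

\subsection{}
We return to an arbitrary Lagrangian fibration $\pi : X \to B$. For $N > 0$, the kernel $P[N]$ of multiplication by $N$ is a separated \'etale group scheme over $B$. Given a torsor $W_0$ under $P[N]$, we may form the twist:
\[ X' = (W_0 \times_B X)/P[N] \]
which is a smooth proper algebraic space.

\begin{lem} \label{lem:twist}
If $X'$ is projective, then $\Fh(X') \cong \Fh(X)$.
\end{lem}

\begin{proof}
Let $W = (W_0 \times_B P)/P[N]$ be the induced torsor under $P$. The map $\nu : W \to P$ given by $(w,g) \mapsto Ng$ is \'etale and separated, so $W$ is a scheme. \'Etale locally on $B$, this map is multiplication by $N$. By Theorem \ref{thm:ahp}, it induces an isomorphism $M(W) \cong M(P)$. The zero section of $P$ thus defines a morphism $\epsilon : \one \to M(W)$.

Let $\CA'$ be the direct image of $\one$ under $X' \to B$. As in \eqref{eqn:act}, the isomorphism $W \times_B X \cong W \times_B X'$ gives a map $M(W) \otimes \CA' \to \CA$. Composing it with $\epsilon$ gives a map $\CA' \to \CA$.

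\'Etale locally, $W_0$ has a section $w$. Since $\nu(w) = 0$, the morphism $\one \to M(W)$ induced by $w$ equals $\epsilon$. So $\CA' \to \CA$ is locally induced by the isomorphism $w : X \to X'$. It is therefore an isomorphism, and we conclude by applying $\beta_*$.
\end{proof}

\subsection{}
For $t \in H^1(B, \Omega^1_B) \cong \BC$, let $X_t \to B$ be the complex manifold obtained by regluing $X$ with the exponential of a cocycle representing $t$. By \cite{AR}, these manifolds form the degenerate twistor family of $\pi$. In particular, for a suitable normalization of $t$, the period of $X_t$ is $\sigma + t\ell$ under parallel transport. All $X_t$ are K\"ahler \cite{SoV}.

\begin{prop} \label{prop:twist}
Let $x \in T(X)$ and $t = (\sigma, x)$. Then $X_t$ is projective and $\Fh(X_t) \cong \Fh(X)$.
\end{prop}

\begin{proof}
The rational class $\lambda = c_1(L) - (L,\ell)x$ is orthogonal to $\sigma + t\ell$, and so is $\ell$. Since $(\lambda, \ell) \neq 0$, some combination of the two has positive square. Thus $X_t$ is projective by Huybrechts' criterion \cite{Hu}.

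The form $\sigma$ vanishes on a resolution of each component of each fiber $X_b$. Since $T(X)$ is an irreducible Hodge structure, strictness of weights shows that it maps to zero in $H^2(X_b)$. After replacing $L$ by a power, we may thus assume that $\lambda = c_1(L')$ for a line bundle $L'$ on $X_t$, and that the integral first Chern classes of $L$ and $L'$ agree locally over $B$.

Consider the analytic $P$-torsor of local isomorphisms $w : X \to X_t$ which differ from the gluing charts by sections of $P$. Note that $P$ acts trivially on $R^1\pi_*\CO_X$, since it does so over $B^\circ$. By \eqref{eqn:kappa}, the sections $w$ with $w^*L' \cong L$ exist locally on $B$. Two of them differ by a section of $P$ which preserves $L$. Such a section is killed by the exponent $N$ of the polarization over $B^\circ$, hence everywhere.

Our torsor is therefore induced by an analytic torsor under $P[N]$. The latter is algebraic, by the comparison theorem for constructible sheaves. So $X_t$ is the analytification of a twist $X'$ as above, and Lemma \ref{lem:twist} applies.
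\end{proof}

\subsection{Proof of Theorem \ref{thm:kum}}
By Lemma \ref{lem:two}, the variety $X$ has two non-proportional Lagrangian classes. By Theorem \ref{thm:riess}, we may assume that $X$ itself has a Lagrangian fibration, with class $\ell$.

Let $K_n(A_0)$ be the generalized Kummer variety of an abelian surface. We have:
\[ H^2(K_n(A_0)) = H^2(A_0) \oplus \BQ\delta. \]
The monodromy group acts irreducibly on this space. We may therefore choose a parallel transport to $X$ for which $(\delta, \ell) \neq 0$. Let $x$ be the projection of $-\delta/(\delta,\ell)$ to $T(X)$, and let $t = (\sigma, x)$. Then:
\[ (\sigma + t\ell, \delta) = 0. \]
By the surjectivity of the period map for two-dimensional complex tori \cite{Sh}, there is a deformation $A$ of $A_0$ such that $K_n(A)$ has the period $\sigma + t\ell$. This gives a parallel transport Hodge isometry $H^2(K_n(A)) \cong H^2(X_t)$. In particular, $K_n(A)$ and $A$ are projective. Proposition \ref{prop:twist} and Theorem \ref{thm:riess} now yield:
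\[ \Fh(X) \cong \Fh(X_t) \cong \Fh(K_n(A)). \]

The last motive is a direct summand of a sum of Tate twists of motives of powers of $A$; see \cite{FTV}. It is therefore finite-dimensional \cite{Ki}. The Hodge conjecture holds for all powers of an abelian surface \cite{MZ}, and hence for all powers of $X$. We conclude by Theorem \ref{thm:main}. \qed

\begin{rmk}
The morphism $\epsilon$ in Lemma \ref{lem:twist} is a morphism of coalgebras, so the isomorphism constructed there respects cup products. Part (i) of Theorem \ref{thm:kum} can thus also be deduced from the multiplicative decomposition of $\Fh(K_n(A))$ in \cite{FTV}. The proof above uses only the additive structure of this motive.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AR} A. Abasheva and V. Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.

\bibitem{AHP} G. Ancona, A. Huber, and S. Pepin Lehalleur, \emph{On the relative motive of a commutative group scheme}, Algebr. Geom. 3 (2016).

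\bibitem{AK} Y. Andr\'e and B. Kahn, \emph{Nilpotence, radicaux et structures mono\"idales}, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova 108 (2002).

\bibitem{AF} D. Arinkin and R. Fedorov, \emph{Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration}, Duke Math. J. 165 (2016).

\bibitem{Ay1} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

\bibitem{Ay2} J. Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).

\bibitem{Be} A. Beauville, \emph{On the splitting of the Bloch--Beilinson filtration}, Algebraic cycles and motives, vol. 2, Cambridge Univ. Press, 2007.

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

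\bibitem{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).

\bibitem{FF} S. Floccari and L. Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.

\bibitem{Fu} L. Fu, \emph{Beauville--Voisin conjecture for generalized Kummer varieties}, Int. Math. Res. Not. (2015).

\bibitem{FLV} L. Fu, R. Laterveer, and C. Vial, \emph{Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type}, Ann. Mat. Pura Appl. 200 (2021).

\bibitem{FTV} L. Fu, Z. Tian, and C. Vial, \emph{Motivic hyper-K\"ahler resolution conjecture, I: generalized Kummer varieties}, Geom. Topol. 23 (2019).

\bibitem{FV} L. Fu and C. Vial, \emph{Distinguished cycles on varieties with motive of abelian type and the section property}, J. Algebraic Geom. 29 (2020).

\bibitem{GKLR} M. Green, Y.-J. Kim, R. Laza, and C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. 382 (2022).

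\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Hu} D. Huybrechts, \emph{Compact hyper-K\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem{KMP} B. Kahn, J. Murre, and C. Pedrini, \emph{On the transcendental part of the motive of a surface}, Algebraic cycles and motives, vol. 2, Cambridge Univ. Press, 2007.

\bibitem{Kim} Y.-J. Kim, \emph{The N\'eron model of a Lagrangian fibration}, preprint, 2024.

\bibitem{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem{Mar} E. Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, Algebraic and complex geometry, Springer, 2014.

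\bibitem{M1} D. Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).

\bibitem{M2} D. Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005).

\bibitem{M3} D. Matsushita, \emph{On deformations of Lagrangian fibrations}, K3 surfaces and their moduli, Birkh\"auser, 2016.

\bibitem{M4} D. Matsushita, \emph{On isotropic divisors on irreducible symplectic manifolds}, Adv. Stud. Pure Math. 74 (2017).

\bibitem{MO} G. Mongardi and C. Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022).

\bibitem{MR} G. Mongardi and A. Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. 146 (2021).

\bibitem{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999).

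\bibitem{NOY} A. Negu\c{t}, G. Oberdieck, and Q. Yin, \emph{Motivic decompositions for the Hilbert scheme of points of a K3 surface}, J. Reine Angew. Math. 778 (2021).

\bibitem{OS1} P. O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem{OS2} P. O'Sullivan, \emph{Algebraic cycles on an abelian variety}, J. Reine Angew. Math. 654 (2011).

\bibitem{R1} U. Rie{\ss}, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. 145 (2014).

\bibitem{R2} U. Rie{\ss}, \emph{On Beauville's conjectural weak splitting property}, Int. Math. Res. Not. (2016).

\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem{SV} M. Shen and C. Vial, \emph{The Fourier transform for certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. 240 (2016).

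\bibitem{Sh} T. Shioda, \emph{The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978).

\bibitem{SoV} A. Soldatenkov and M. Verbitsky, \emph{Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, preprint, 2024.

\bibitem{V} M. Verbitsky, \emph{Cohomology of compact hyper-K\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem{V2} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); errata, 169 (2020).

\bibitem{Vial} C. Vial, \emph{On the motive of some hyperK\"ahler varieties}, J. Reine Angew. Math. 725 (2017).

\bibitem{Voi} C. Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. 4 (2008).

\end{thebibliography}

\end{document}
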